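\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mur}{\mathrm{MU}_{\mathbb{R}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Trd}{Trd}

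\title[Self-duality of higher real $K$-theories]
{A short proof of the self-duality of some higher real $K$-theories at $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moreno Del Angel's equivalence
$DE_4^{hC_8}\simeq\Sigma^{112}E_4^{hC_8}$, in its equivariant form and together
with its companions for $C_4$. The original argument extracts an
$\mathrm{RO}(C_4)$-periodicity of $E_4$ from the slice spectral sequence
computation of Hill--Shi--Wang--Xu. We obtain that periodicity from the vanishing
of one Euler class and the homotopy fixed point spectral sequence for $C_2$. The
proof for $C_8$ makes no use of the slice filtration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The aim of this article is to simplify the proof of a duality theorem for higher
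real $K$-theories. The first such theory is $2$-complete $\mathrm{KO}$, which
Hahn--Mitchell showed to be its own $K(1)$-local Spanier--Whitehead dual up to a
shift \cite{HM}. The analogous statements at height $2$ are due to Behrens
\cite{Beh} and Bobkova \cite{Bob}. Moreno Del Angel \cite{Mor} settled the next
case, at height $4$, for a close relative of the spectrum that
Hill--Hopkins--Ravenel used in the Kervaire invariant problem \cite{HHR}.

We work at the prime $2$. Let $E=E_h$ be the Lubin--Tate spectrum of a formal
group law $\Gamma$ of height $h$ over a field $\Bbbk$. Let $\GG$ be its extended
stabilizer group and $\cO^\times\leq\GG$ the small one, and write $D$ for
$K(h)$-local Spanier--Whitehead duality. As in \cite{Mor}, we assume throughout
that $E$ is \emph{good}: $\Bbbk$ is finite, $\Gamma$ is defined over $\F_2$, and
all automorphisms of $\Gamma$ are defined over $\Bbbk$. We prove the following
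results of \cite{Mor}.

\begin{alphthm}\label{thmA}
Let $C_{2^n}\leq\cO^\times$ with $n\geq1$, and let $V_h$ be the sum of
$h^2/2^{n-1}$ copies of the real regular representation of $C_{2^n}/C_2$. Then
$V_h$ has the character of the adjoint representation, and
$DE_h\simeq_{C_{2^n}}\Sigma^{-V_h}E_h$.
\end{alphthm}

\begin{alphthm}\label{thmB}
For $C_8\leq\cO^\times$ and $C_4\leq\cO^\times$ respectively, there are
equivariant equivalences
\[
DE_4\simeq_{C_8}\Sigma^{112}E_4,\qquad
DE_h\simeq_{C_4}\begin{cases}\Sigma^{12}E_h&h=2,\\ \Sigma^{-h^2}E_h&h=4,8.\end{cases}
\]
\end{alphthm}

\begin{alphcor}\label{corC}
Let $G\leq\GG$ be finite. If $h=4$ and $G\cap\cO^\times\leq C_8$, then
\[D(E_4^{hG})\simeq\Sigma^{112}E_4^{hG}.\]
If $G\cap\cO^\times\leq C_4$, then $D(E_h^{hG})$ is $\Sigma^{12}E_h^{hG}$ for
$h=2$ and $\Sigma^{-h^2}E_h^{hG}$ for $h=4,8$.
\end{alphcor}

Call $V\in\mathrm{RO}(G)$ a \emph{periodicity} if $\Sigma^VE\simeq E$ as
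$E$-modules with compatible $G$-action, and write $V\sim V'$ if $V-V'$ is a
periodicity. By Theorem~\ref{thmA}, the task is to find an integer equivalent to
$V_h$. The hard part is the following statement about the sign representation
$\sigma$ of $C_4$.

\begin{alphthm}\label{thmD}
Let $h=2m$ be $2$ or $4$, and let $C_4\leq\cO^\times$. Then
\[2^m(1-\sigma)\sim2^{h+2}\qquad\text{and}\qquad 2^{m+1}(1-\sigma)\sim0.\]
\end{alphthm}

The lattice of periodicities found at all heights by
Duan--Hill--Li--Liu--Shi--Wang--Xu \cite[Theorem~B]{DHL} contains twice the first
relation, but not the relation itself. In \cite{Mor} the case $h=4$ is deduced from
a $d_{61}$, one of the longest differentials in the slice spectral sequence of
$\mathrm{BP}^{((C_4))}\langle2\rangle$, which is computed in the memoir \cite{HSWX}.
The differential is carried to $E_4$ by way of the models of \cite{BHSZ}, Galois
descent, and a factorization of the Real orientation. That factorization was
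conditional in \cite{Mor} and has since been constructed by Quinn--Zhu \cite{QZ}.

Our approach needs none of these results. There is a representation $W$ of $C_4$
with $W-1\sim2^m(\sigma-1)$ whose Euler class vanishes in a localization $B$ of
$\mathrm{MU}^{((C_4))}$. The $B$-homology of the unit sphere $S(W)$ therefore
splits into two invertible summands. It follows formally that if a virtual
representation $T$ is $B$-orientable over $S(W)$, then one of the summands makes
$T$ a periodicity or the other makes $T+W-1$ a periodicity
(Lemma~\ref{dichotomy}). We take $T$ to be induced from $C_2$. We show that it is
orientable over $S(W)$ (Proposition~\ref{extension}) and that the first
alternative fails (Proposition~\ref{nonunit}). Both steps come down to the
$C_2$-computation of Hu--Kriz.

The idea behind Lemma~\ref{dichotomy} is borrowed from the theory of quadrics,
where the Rost motive splits into two invertible summands in Morava $K$-theory
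\cite{SS,LS}. Periodicities on the cofibers of Euler classes, and their
construction by $K$-theory as in Proposition~\ref{eight}, go back to James
periodicity and are studied by Balderrama \cite{Bal}. The passage from $C_4$ to
$C_8$ by a norm is taken from \cite{Mor}. So is the case $h=8$, which follows at
once from \cite{HHR} and is the only place where we quote a result about slices.
The appendix of \cite{Mor}, on algebraically closed residue fields, is independent
of the theorems above and is not discussed here.

\subsection*{Notation \& conventions}
A $G$-spectrum means a spectrum with $G$-action unless we say that it is genuine,
and $\pi_V^GX=\pi_0(\Sigma^{-V}X)^{hG}$. An element of this group has an
\emph{underlying class} in $\pi_{|V|}X$, defined up to sign. Thus $V$ is a
periodicity exactly when some element of $\pi_V^GE$ has a unit as its underlying
class. An $\mathbb{E}_\infty$-ring $R$ with $G$-action has norms
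$\pi_V^HR\to\pi^G_{\Ind V}R$, given on underlying classes by the product of the
conjugates. Hence periodicities are closed under induction, as well as under sums,
negatives and restriction. We write $N$ for the norm from $C_2$.

For $G=C_{2^n}$ we write $\gamma$ for a generator, and $\rho=\rho_{2^n}$ and
$\sigma=\sigma_{2^n}$ for the regular and sign representations. For $C_4$ we have
$\rho=1+\sigma+\lambda$ with $\lambda=\Ind\sigma_2$. The Euler class $a_W$ of a
representation $W$ sits in the cofiber sequence
\[S^{W-1}\xrightarrow{\ \partial\ }S(W)_+\longrightarrow S^0\xrightarrow{\ a_W\ }S^W.\]
The maximal ideal of $\pi_0E$ is $\fm$. The pages of a homotopy fixed point
spectral sequence are denoted $\cE_r$, and we construct it from the skeleta of
$EG$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivariant dual}

\subsection{The dualizing representation}
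Our starting point, like that of \cite{Mor}, is the general duality theorem of
Beaudry--Goerss--Hopkins--Stojanoska \cite[Theorem~11.16, Proposition~9.14]{BGHS},
combined with Clausen's linearization theorem \cite{Cla}.

\begin{thm}[\cite{BGHS,Cla}]\label{bghs}
There is a $2$-complete sphere $I$ with $\GG$-action and a $\GG$-equivariant
equivalence $DE\simeq F(I,E)$. Let $G\leq\cO^\times$ be finite, and let
$\Lambda\subset\cO$ be the $\Z$-span of a $\Q_2$-basis of $\cO[1/2]$. If $\Lambda$
is stable under conjugation by $G$, then $I$ is $G$-equivalent to the
$2$-completion of $S^{\R\otimes\Lambda}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The division algebra $\cO[1/2]$ becomes a matrix algebra over $\overline{\Q}_2$.
So conjugation by $g$ has trace $\Trd(g)\Trd(g^{-1})$, where $\Trd$ is the reduced
trace. For $g=\pm1$ this is $h^2$. If $g$ has order $2^j\geq4$, its reduced
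characteristic polynomial is a power of the irreducible polynomial
$x^{2^{j-1}}+1$, so $\Trd(g)=0$. This is the character of the permutation
representation on $h^2/2^{n-1}$ copies of $C_{2^n}/C_2$. Hence $\cO[1/2]$ has a
basis permuted in that way. Scale it into $\cO$ by a power of $2$ and apply
Theorem~\ref{bghs}.
\end{proof}

\subsection{Passing to fixed points}

\begin{lem}\label{galois}
Let $G\leq\GG$ be finite with $G_0=G\cap\cO^\times\leq C_{2^n}$. Suppose that
$V_h\sim-b$ for the group $C_{2^n}$, with $b\in\Z$. Then $DE\simeq_G\Sigma^bE$ and
$D(E^{hG})\simeq\Sigma^bE^{hG}$.
\end{lem}

\begin{proof}
The $E$-module $P=\Sigma^{-b}F(I,E)$ is free of rank one and has a compatible
$G$-action. By hypothesis some $x\in\pi_0^{G_0}P$ has nonzero image $\bar x$ in
the $\Bbbk$-line $\pi_0P/\fm$. For $c\in\pi_0E$, the class
$\tr_{G_0}^G(N_e^{G_0}(c)\,x)\in\pi_0^GP$ has image
\[\sum_{\delta\in G/G_0}\delta\bigl(\bar c^{\,|G_0|}\bigr)\,\delta(\bar x).\]
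Every element of $\Bbbk$ is a $|G_0|$-th power, and $G/G_0$ acts faithfully on
$\Bbbk$. By linear independence of characters, the sum is nonzero for some $c$.
The resulting class defines a $G$-equivalence $E\to P$. Finally, $K(h)$-local Tate
vanishing \cite{GS,HoS} gives $D(E^{hG})\simeq D(E_{hG})\simeq(DE)^{hG}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real bordism and its norms}

\subsection{A vanishing Euler class}
Let $G=C_{2^n}\leq\cO^\times$ with $n\geq2$. Write $h=2^{n-1}m$, where $m$ need not
be odd, and put
\[q=2^m-1,\qquad W=q(\rho-1)+(q+1)\sigma.\]
Let $M$ be the $2$-localization of the genuine commutative ring spectrum
$\mathrm{MU}^{((G))}=N\mur$. The first smash factor gives a formal group law $\cF$
over the underlying homotopy ring $\pi_*M$, and the usual regular sequence
$v_0=2,v_1,v_2,\dots$. We use the following facts.

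\begin{enumerate}[(R1)]
\item \cite[\S5.4, Proposition~5.50]{HHR}. There are classes
$\bar r_i\in\pi^{C_2}_{i\rho_2}M$ whose underlying classes $r_i$ satisfy
\[\pi_*M=\Z_{(2)}[\gamma^jr_i: i\geq1,\ 0\leq j<2^{n-1}],\qquad
\gamma^{2^{n-1}}r_i=(-1)^ir_i.\]
The series $x+\sum r_ix^{i+1}$ is the strict isomorphism from $\cF$ to the
$2$-typification of $\cF^\gamma$. For every $\ell\geq1$, the class
$N(\bar r_{2^\ell-1})$ vanishes on geometric $G$-fixed points.
\item \cite{HS}. The spectrum $E$ has a Real orientation $\mur\to E$, and
$\rho_2\sim0$.
\end{enumerate}

Inducing the last relation gives $\rho\sim0$, and hence
\begin{equation}\label{Wminus1}
W-1=q\rho+2^m(\sigma-1)\sim2^m(\sigma-1).
\end{equation}
After a change of coordinate we may assume that the Real orientation is
$2$-typical. Its norm gives a homotopy ring map $M\to E$ of $G$-spectra. The next
lemma is known; compare \cite[\S11]{HHR} and \cite{BHSZ}.

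\begin{lem}\label{unit}
The image of $r_q$ in $\pi_*E$ is a unit.
\end{lem}

\begin{proof}
Over $\pi_*E$ the law $\cF^\gamma$ is already $2$-typical, so $x+\sum r_ix^{i+1}$
becomes the unique strict isomorphism $\cF\to\cF^\gamma$. Modulo $\fm$ this is the
automorphism $\gamma^{\pm1}$ of the special fiber, the sign depending on
conventions. Since $(\gamma^{\pm1}-1)^{2^{n-1}}$ is $2$ times a unit, the
endomorphism $\gamma^{\pm1}-1$ has height $h/2^{n-1}=m$. The series therefore
reduces to $x+cx^{2^m}+\cdots$ with $c\neq0$.
\end{proof}

The following relation is the one imposed by the slice differentials of
\cite[Theorem~9.9]{HHR}, but it can be proved directly.

\begin{lem}\label{euler}
We have $a_WN(\bar r_q)=0$ in $\pi^G_\star M$. Hence $a_W=0$ in $\pi^G_\star E$.
\end{lem}

\begin{proof}
We work with genuine spectra. By (R1), the class
$a_{q(\rho-1)}N(\bar r_q)\in\pi_q^GM$ maps to zero in
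$\pi_q^G(S^{\infty\sigma}\wedge M)=\pi_q\Phi^GM$. The cells of
$S^{\infty\sigma}/S^{(q+1)\sigma}$ have dimension at least $q+2$, and $M$ is
connective. So the class already maps to zero in
$\pi_q^G(S^{(q+1)\sigma}\wedge M)$, which is the first claim. The second follows
from Lemma~\ref{unit}.
\end{proof}

\subsection{A localization for $C_4$}\label{secB}
For the rest of this section let $G=C_4$, $Q=G/C_2$ and $h\in\{2,4\}$. Thus
$q\in\{1,3\}$ and $W=q\lambda+(2q+1)\sigma$. Put $z=r_qv_h$, and let $B$ be the
$\mathbb{E}_\infty$-ring with $G$-action obtained from $M$ by inverting the
invariant class $z\cdot\gamma z$. It is the telescope of multiplication by
$N(\bar r_q\bar v_h)$, where $\bar v_h$ is the usual lift of $v_h$ to $\mur$. So
$a_W=0$ in $\pi_\star^GB$, and $M\to E$ extends to a $G$-map $B\to E$.

Write $A=\pi_*B$, and call $A_j=\pi_{2j}B$ its part of \emph{weight} $j$. A
\emph{trace} is an element of the form $x+\gamma x$. We will use two $G$-invariant
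ring maps,
\[\epsilon:A\to\pi_*E/\fm\qquad\text{and}\qquad
\phi:A\to A/(2,\ x-\gamma x: x\in A).\]
The first is invariant because $\Bbbk^\times$ has odd order, and so it factors
through the second. The target of $\phi$ is thus a nonzero localization of
$\F_2[r_1,r_2,\dots]$, and in particular a domain. We have $\epsilon(v_k)=0$ for
$k<h$, and $\epsilon(v_h)\neq0$.

\begin{lem}\label{algebra}
\leavevmode
\begin{enumerate}[(a)]
\item Let $j$ be odd. Then $H^s(G;A_j)$ is zero for even $s$, and consists of
transfers from $C_2$ for odd $s$. The Tate cohomology $\hat H^*(Q;A_j/2)$ is zero.
\item Let $j\equiv2\pmod4$. Then every invariant in $A_j$ is a trace.
\item Let $j\equiv0\pmod4$. Then $H^3(Q;A_j)=0$. The invariants in $A_j$ are
spanned by traces and products $x\cdot\gamma x$, and an invariant killed by $\phi$
is a trace.
\item We have $\gamma v_1\equiv v_1\pmod2$, $\phi(v_1)=0$ and $\phi(v_2)\neq0$.
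\end{enumerate}
\end{lem}

\begin{proof}
The weight of $z\cdot\gamma z$ is divisible by $4$, so by passage to the colimit
it suffices to prove (a)--(c) for $\pi_*M$. There $\gamma$ permutes the monomials
up to sign. The monomials fixed up to sign are the $\mu\cdot\gamma\mu$, where $\mu$
is a monomial of weight $j/2$ in the $r_i$, and $\gamma$ acts on them by
$(-1)^{j/2}$. The remaining monomials span a module induced from $C_2$, which acts
by $(-1)^j$. The elements $\phi(\mu\cdot\gamma\mu)=\mu^2$ are linearly independent
over $\F_2$. Statements (a)--(c) follow.

The class of $v_1$ modulo $2$ is unchanged by strict isomorphisms, so it is
invariant. By (a) it is a trace modulo $2$, and $\phi(v_1)=0$. The polynomial
$\phi(v_2)\in\F_2[r_1,r_2,\dots]$ does not depend on $h$. It is nonzero because
$\epsilon(v_2)\neq0$ when $h=2$.
\end{proof}

\subsection{The $C_2$-spectral sequence}
As a $C_2$-spectrum, $M$ is a sum of suspensions of $2$-local $\mur$ by multiples
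of $\rho_2$. Localizing the computation of Hu--Kriz \cite{HK} therefore gives the
$\mathrm{RO}(C_2)$-graded homotopy fixed point spectral sequence of $B$. We have
\[\cE_2=A[u^{\pm2},a]/(2a),\]
where $A_j$ has degree $j\rho_2$, $u^2$ has degree $2-2\sigma_2$, and
$a=a_{\sigma_2}$ has filtration $1$. The ring $A[a]$ consists of permanent cycles,
and the differentials are generated by
\[d_{2^{k+1}-1}\bigl(u^{2^k}\bigr)=v_ka^{2^{k+1}-1},\qquad k\geq1.\]
If $\ell$ is an odd multiple of $2^k$, what remains of $Au^\ell a^s$ at
$\cE_\infty$ is
\begin{equation}\label{einfty}
(v_0,\dots,v_{k-1})\big/(v_i: i<k,\ 2^{i+1}-1\leq s),
\end{equation}
which is zero for $s\geq2^k-1$. Since $v_h$ is a unit, the spectral sequence
collapses after $d_{2^{h+1}-1}$ with a horizontal vanishing line, and
$u^{2^{h+1}}$ is a permanent cycle.

We will be concerned mostly with the stems $0$ and $-1$. For $x\in A_j$ with
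$j\geq0$, put
\[
[x]=\begin{cases}
xu^{-j}a^{2j}\in H^{2j}(C_2;A_j)& j\text{ even (stem $0$)},\\
xu^{-j-1}a^{2j+1}\in H^{2j+1}(C_2;A_j)& j\text{ odd (stem $-1$)}.
\end{cases}
\]
If $j$ is an odd multiple of $2^k$ with $1\leq k\leq h$, then $[x]$ survives to
$\cE_{2^{k+1}-1}$ and
\begin{equation}\label{c2diff}
d_{2^{k+1}-1}[x]=[v_kx]\in A/(v_0,\dots,v_{k-1}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodicities and integer shifts}

\subsection{Periodicities from unit spheres}
Let $R$ be a ring spectrum with $G$-action and $T$ a virtual representation of
dimension zero.

\begin{defn}
We say that $T$ is \emph{$R$-orientable over} a $G$-space $X$ if there is a
$G$-map $X_+\to\Sigma^{-T}R$ whose value at each point of $X$ is a unit of
$\pi_0R$.
\end{defn}

\begin{lem}\label{dichotomy}
Let $V$ be a nonzero representation with $a_V=0$ in $\pi^G_\star R$, and suppose
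that $T$ is $R$-orientable over $S(V)$. Then there are elements of $\pi^G_TR$ and
$\pi^G_{T+V-1}R$ whose underlying classes together generate the unit ideal of
$\pi_*R$.
\end{lem}

\begin{proof}
Let $t:R\wedge S(V)_+\to\Sigma^{-T}R$ be the $R$-linear extension of an
orientation. Since $a_V=0$, the unit of $R$ lifts to a $G$-map
$\iota:S^0\to R\wedge S(V)_+$. We take the two elements $t\iota$ and $t\partial$.
Nonequivariantly, $\iota$ and the class of a point $y\in S(V)$ both lift the unit,
so $\iota=y+c\,\partial$ for some $c\in\pi_*R$. Thus $t\iota-c\,t\partial=t(y)$ is
a unit.
\end{proof}

As a first application we recover a case of the periodicity in \cite[\S9]{HHR}.

\begin{prop}\label{eight}
For $h=4$ and $G=C_8$ we have $8\sigma\sim8$.
\end{prop}

\begin{proof}
Here $q=1$. Let $\chi$ be a faithful complex character of $G$. Then $V=W+\sigma$
underlies the complex representation $\chi+\chi^2+\chi^3+2\chi^4$, and $a_V=0$ in
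$\pi^G_\star E$ by Lemma~\ref{euler}. The $K$-theory Euler class of this
representation is
\[(1-\chi)(1-\chi^2)(1-\chi^3)(1-\chi^4)^2=-4\chi(1-\chi^4),\]
and it vanishes in $K_G(S(V))$. So $4\chi^4$ is stably isomorphic to a trivial
bundle over $S(V)$, and $8-8\sigma$ is $E$-orientable over $S(V)$. Apply
Lemma~\ref{dichotomy}. The second underlying class has odd degree and is zero, so
the first is a unit.
\end{proof}

\subsection{The $C_4$-periodicity}
We return to the notation of Section~\ref{secB}. For $1\leq k\leq h$ let
\[T_k=\Ind_{C_2}^{C_4}2^k(1-\sigma_2)=2^k(1+\sigma-\lambda).\]
A classical orientation of $T_k$ gives an invertible class
$U_k\in H^0(G;\pi_0\Sigma^{-T_k}B)$ in the $C_4$-spectral sequence of $B$. The
next formula is proved for Lubin--Tate spectra in \cite[Theorem~D]{DHL}. We
include an argument for $B$.

\begin{lem}\label{normdiff}
Let $r=2^{k+1}-1$. Then $U_k$ survives to $\cE_r$, and $d_rU_k=U_k\tr[v_k]$.
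\end{lem}

\begin{proof}
Let $X$ be the $(r-1)$-skeleton of $EG$, and represent $u^{2^k}$ by an element
$x\in\pi^{C_2}_{2^k(1-\sigma_2)}F(X_+,B)$. Its norm
$Nx\in\pi^G_{T_k}F(X_+,B)$ represents $U_k$, which therefore survives to $\cE_r$.
On the attaching sphere of an $r$-cell $e$ of $EG$, the underlying class of $x$ is
$1+c(e)$ with $c(e)\in\pi_{r-1}B$. The cocycle $c$ represents
$u^{-2^k}d_r(u^{2^k})=[v_k]$. Products of reduced classes on a sphere vanish, so
the underlying class $x\cdot\gamma x$ of $Nx$ restricts to
$1+c(e)+\gamma c(\gamma^{-1}e)$. The cocycle $e\mapsto c(e)+\gamma c(\gamma^{-1}e)$
is the transfer of $c$.
\end{proof}

\begin{prop}\label{extension}
Both $T_h$ and $-T_h$ are $B$-orientable over $S(W)$.
\end{prop}

\begin{proof}
Let $T=\pm T_h$. By Lemma~\ref{normdiff}, $T$ is $B$-orientable over the
$(2^{h+1}-2)$-skeleton of $EG$. It is then orientable over $S((q+1)\lambda)$, a
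free complex of smaller dimension. Let $t$ be the restriction of such an
orientation to $S(q\lambda)$. Since $S(W)$ is connected, it suffices to extend $t$
to $S(W)$.

We have $S(W)/S(q\lambda)\cong S^{q\lambda}\wedge S((2q+1)\sigma)_+$. So the
obstruction lies in
\begin{equation}\label{obstruction}
\pi_{-1}F\bigl(S((2q+1)\sigma)_+,K\bigr)^{hQ},\qquad\text{where }
K=(\Sigma^{-T-q\lambda}B)^{hC_2}.
\end{equation}
This group is filtered by subquotients of the twisted cohomology groups
$H^{i+1}(\R P^{2q};\pi_iK)$ for $-1\leq i<2q$.

Multiplication by $u^{\pm2^{h+1}}$ identifies $\pi_iK$ with
$\pi^{C_2}_{i+2q\sigma_2}B$. The group $A_ju^\ell a^s$ has this degree when
\[j=i-\ell\qquad\text{and}\qquad s=i-2q-2\ell.\]
In our range this forces $\ell<0$. If $\ell$ is an odd multiple of $2^k$, then
$s\geq2^{k+1}-2q-1$, whereas \eqref{einfty} vanishes unless $s\leq2^k-2$. A
contribution therefore requires $2^k\leq2q-1$. For $q=1$ there is none, and we are
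done. For $q=3$ the contributions are
\[
\pi_{-1}K=v_1(A_2/2)\,u^{-4}a,\qquad
\pi_0K=v_1(A_3/2)\,u^{-4}a^2,\qquad
\pi_2K=2A_4\,u^{-2}.
\]

The spectral sequence for $K$ is $Q$-equivariant. Since $T+q\lambda$ is
classically orientable, $Q$ acts on its $\cE_2$-page through the untwisted action
on $A$. Hence $\pi_0K\cong A_3/2$ and $\pi_2K\cong A_4$ as $Q$-modules, where we
use that $v_1$ is invariant modulo $2$. By Lemma~\ref{algebra}, the groups
$H^1(\R P^6;\pi_0K)$ and $H^3(\R P^6;\pi_2K)$ vanish. So \eqref{obstruction}
injects into $\pi_{-1}K$ by restriction to one orbit.

The image of the obstruction in $\pi_{-1}K$ is the restriction of $t\partial$ to
$C_2$. Because $t$ extends over $S((q+1)\lambda)$, this image is divisible by
$\res(a_\lambda)=a^2$. But every nonzero element of $\pi_{-1}K$ has filtration
exactly $1$, so the obstruction is zero.
\end{proof}

It remains to exclude the first alternative in Lemma~\ref{dichotomy}. For this we
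must check that the target of the differential on $U_h$ is not hit earlier, so we
describe the relevant part of the $C_4$-spectral sequence.

By Lemma~\ref{algebra}(a), the stem $0$ is concentrated in even weights $j$. Let
$e_\lambda\in H^2(G;\Z)$ be the Euler class of $\lambda$, a periodicity generator.
Every class in $H^{2j}(G;A_j)$ has the form $\langle g\rangle=ge_\lambda^j$ for an
invariant $g\in A_j$, and
\[\res\langle g\rangle=[g],\qquad \tr[x]=\langle x+\gamma x\rangle.\]
In particular $\langle2g\rangle=\tr[g]$, and this is zero if $j>0$ and $g$ is a
trace.

In the stem $-1$ and in odd weight $j$, every class has the form $\tr[c]$, and
$\res\tr[c]=[c+\gamma c]$. The transfer $H^s(C_2;\F_2)\to H^s(C_4;\F_2)$ is an
isomorphism for odd $s$. So the coefficient maps $\epsilon$ and $\phi$ induce
homomorphisms on $H^{2j+1}(G;A_j)$ with
\[\epsilon_*\tr[c]=\epsilon(c),\qquad\phi_*\tr[c]=\phi(c).\]

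Finally, traces and products $x\cdot\gamma x$ underlie transfers and norms of
$C_2$-equivariant classes. Lemma~\ref{algebra}(c) therefore shows:
\begin{equation}\label{lift}
\text{if $4\mid j$, every invariant in $A_j$ underlies an element of
$\pi^G_{(j/2)\rho}B$.}
\end{equation}

\begin{lem}\label{boundaries}
The map $\epsilon_*$ vanishes on every class in $H^{2^{h+1}-1}(G;A_{2^h-1})$ that
is hit by a differential of length less than $2^{h+1}-1$.
\end{lem}

\begin{proof}
Such a differential $d_r$ has a source $y=\langle g\rangle$ of even weight $j$,
where $0<j<2^h$ and $r=2^{h+1}-1-2j$. We claim that either $y=0$ in $\cE_r$, or
else
\[j=2^h-2^k\text{ for some }1\leq k<h,\quad\text{and}\quad y=\tr[x]\text{ for some }x.\]
In the second case $r=2^{k+1}-1$, and \eqref{c2diff} gives $d_ry=\tr[v_kx]$, which
is killed by $\epsilon_*$. So the claim implies the lemma by induction on $r$. We
prove it one weight at a time, using Lemma~\ref{algebra} throughout.

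\smallskip
\emph{Weight $j\equiv2\pmod4$.} Here $g$ is a trace, so $y=\tr[x]$. This settles
$j=2^h-2$, which is the only case when $h=2$. For smaller $j$ we have $d_3y=0$.
Restricting to $C_2$ gives $v_1g\in2A$. Thus $g$ is twice an invariant, hence twice
a trace, and $y=0$.

\smallskip
Now let $h=4$. In the stem $-1$ and in weights $7$ and $11$, the $d_3$-boundaries
are the classes $d_3\tr[x]=\tr[v_1x]$. There are no $d_5$-boundaries, since their
sources would have odd weight. As $\phi(v_1)=0$, the map $\phi_*$ is well defined
on $\cE_7$ in these two weights. As $\phi(v_2)\neq0$, it follows that for an
invariant $g'$ of weight $4$ or $8$,
\begin{equation}\label{test}
\text{if $\tr[v_2g']=0$ in $\cE_7$, then $\phi(g')=0$, and so $g'$ is a trace.}
\end{equation}

\emph{Weight $12$.} Here $r=7$. Write $d_7y=\tr[c]$. Restricting to $C_2$ gives
$v_2g\equiv c+\gamma c$ modulo $(2,v_1)$. Applying $\phi$, we get $\phi(g)=0$. So
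$g$ is a trace and $y$ is a transfer.

\smallskip
\emph{Weight $8$.} Here $d_7y=0$. By \eqref{lift}, $g$ underlies some
$\tilde g\in\pi^G_{4\rho}B$, and then $y=\pm\tilde g\,a_\lambda^8\,U_2^{-1}$ on
$\cE_2$. Lemma~\ref{normdiff} gives $d_7y=-y\tr[v_2]=\tr[v_2g]$. By \eqref{test},
$g$ is a trace and $y$ is a transfer.

\smallskip
\emph{Weight $4$.} Again $d_7y=0$. Restricting to $C_2$ gives $v_2g\in(2,v_1)$, so
$g\equiv v_1w\pmod2$ for some $w\in A_3$. Then $w$ is invariant modulo $2$, so
$w\equiv x+\gamma x\pmod 2$ for some $x$. The class $[v_1x]=d_3(xu^{-2}a^5)$ is a
boundary. After subtracting its transfer from $y$, we may assume that $g=2g'$.
Then $g'$ is invariant, $y=\tr[g']$ and $d_7y=\tr[v_2g']$. By \eqref{test}, $g'$
is a trace, and so $y=0$.
\end{proof}

\begin{prop}\label{nonunit}
The underlying class of every element of $\pi^G_{\pm T_h}B$ is killed by
$\epsilon$.
\end{prop}

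\begin{proof}
Let $g\in A_0$ be the underlying class. It is invariant, and $gU_h^{\pm1}$ is a
permanent cycle. By \eqref{lift}, $g$ is a permanent cycle too.
Lemma~\ref{normdiff} now shows that $\tr[v_hg]=0$ in $\cE_{2^{h+1}-1}$. By
Lemma~\ref{boundaries} we have $\epsilon(v_hg)=0$, and so $\epsilon(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Proposition~\ref{extension}, Lemma~\ref{dichotomy} applies with $R=B$, $V=W$ and
$T=\pm T_h$. By Proposition~\ref{nonunit}, $\epsilon$ kills the first of the two
underlying classes. It therefore does not kill the second, which maps to a unit of
$\pi_*E$. Thus $W-1\pm T_h\sim0$ for both signs, and \eqref{Wminus1} gives
\[T_h\sim2^m(1-\sigma)\sim-T_h.\]
Hence $2^{m+1}(1-\sigma)\sim0$. Using this relation and $\rho\sim0$, we conclude that
\[2^m(1-\sigma)\sim T_h+2^h\rho=2^{h+1}(1+\sigma)\sim2^{h+2}.\qedhere\]
\end{proof}

\subsection{The integer shifts}

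\begin{proof}[Proof of Theorem~\ref{thmB} and Corollary~\ref{corC}]
By Lemma~\ref{galois}, it suffices in each case to show that $V_h\sim-b$, where
$b$ is the stated shift.

For $C_4$ at height $4$, Theorem~\ref{thmD} says that $4-4\sigma_4\sim64$, that is,
$4+4\sigma_4\sim-56$. Inducing to $C_8$ and applying Proposition~\ref{eight}, we
find
\[V_4=\Ind_{C_4}^{C_8}(4+4\sigma_4)\sim-56(1+\sigma_8)\sim-112.\]

For the group $C_4$ we have $V_h=\tfrac{h^2}{2}(1+\sigma)$. At height $2$,
Theorem~\ref{thmD} gives $2-2\sigma\sim16$, so $V_2\sim-12$. At height $4$ it gives
$8\sigma\sim8$, so $V_4\sim16$. At height $8$ we have $m=4$, and we quote
\cite[Corollary~9.13]{HHR}: the class $N(\bar r_{2^m-1})u_{2\sigma}^{2^m}$ is a
permanent cycle in the slice spectral sequence of $M$. It yields an element of
$\pi^G_{15\rho+32-32\sigma}M$ with underlying class $\pm r_{15}\cdot\gamma r_{15}$.
By Lemma~\ref{unit} we get $32\sigma\sim32$, so $V_8\sim64$.
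\end{proof}

\begin{rmk}
The height $4$ periodicities recorded in \cite{Mor} follow as well. For $C_4$,
\[36-4\sigma-16\lambda=(60+4\sigma)-(8-8\sigma)-16\rho\sim0.\]
For $C_8$ the periodicity in question is $112+V_4-16\rho_8$. It is written there as
$100-12\sigma_8-12\lambda_1-32\lambda_0$, where $\lambda_1$ and $\lambda_0$ are the
rotations of order $4$ and $8$, and $2$-locally equivalent representation spheres
are identified.
\end{rmk}

\subsection{Concluding remarks}
In the proof of Theorem~\ref{thmD}, the bound $h\leq4$ was needed only in
Proposition~\ref{extension} and Lemma~\ref{boundaries}. At greater heights there
are more obstruction groups and more possible sources of differentials, and we have
not analyzed them.

\begin{quest}
Does the relation $2^m(1-\sigma)\sim2^{h+2}$ hold for $C_4$ at every even height
$h=2m$?
\end{quest}

\begin{thebibliography}{HSWX23}

\bibitem[Bal23]{Bal}
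W.~Balderrama, \emph{Equivalences of the form $\Sigma^VX\simeq X$ in equivariant
stable homotopy theory}, preprint, 2023.

\bibitem[BGHS22]{BGHS}
A.~Beaudry, P.~G. Goerss, M.~J. Hopkins, and V.~Stojanoska, \emph{Dualizing spheres
for compact $p$-adic analytic groups and duality in chromatic homotopy}, Invent.
Math. \textbf{229} (2022).

\bibitem[BHSZ21]{BHSZ}
A.~Beaudry, M.~A. Hill, X.~D. Shi, and M.~Zeng, \emph{Models of Lubin--Tate spectra
via Real bordism theory}, Adv. Math. \textbf{392} (2021).

\bibitem[Beh06]{Beh}
M.~Behrens, \emph{A modular description of the $K(2)$-local sphere at the prime
$3$}, Topology \textbf{45} (2006).

\bibitem[Bob20]{Bob}
I.~Bobkova, \emph{Spanier--Whitehead duality in the $K(2)$-local category at
$p=2$}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[Cla25]{Cla}
D.~Clausen, \emph{Duality and linearization for $p$-adic Lie groups},
arXiv:2506.18174.

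\bibitem[DHL$^+$25]{DHL}
Z.~Duan, M.~A. Hill, G.~Li, Y.~Liu, X.~D. Shi, G.~Wang, and Z.~Xu,
\emph{Periodicity and finite complexity in higher real $K$-theories},
arXiv:2512.01161.

\bibitem[GS96]{GS}
J.~P.~C. Greenlees and H.~Sadofsky, \emph{The Tate spectrum of $v_n$-periodic
complex oriented theories}, Math. Z. \textbf{222} (1996).

\bibitem[HS20]{HS}
J.~Hahn and X.~D. Shi, \emph{Real orientations of Lubin--Tate spectra}, Invent.
Math. \textbf{221} (2020).

\bibitem[HM07]{HM}
R.~Hahn and S.~Mitchell, \emph{Iwasawa theory for $K(1)$-local spectra}, Trans.
Amer. Math. Soc. \textbf{359} (2007).

\bibitem[HHR16]{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements
of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016).

\bibitem[HSWX23]{HSWX}
M.~A. Hill, X.~D. Shi, G.~Wang, and Z.~Xu, \emph{The slice spectral sequence of a
$C_4$-equivariant height-$4$ Lubin--Tate theory}, Mem. Amer. Math. Soc.
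\textbf{288} (2023).

\bibitem[HS96]{HoS}
M.~Hovey and H.~Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield
classes}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem[HK01]{HK}
P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the
Adams--Novikov spectral sequence}, Topology \textbf{40} (2001).

\bibitem[LS25]{LS}
A.~Lavrenov and P.~Sechin, \emph{Invertible Morava motives in quadrics},
arXiv:2504.20029.

\bibitem[Mor24]{Mor}
J.~C. Moreno Del Angel, \emph{Duals of higher real $K$-theories at $p=2$},
arXiv:2410.10726.

\bibitem[QZ26]{QZ}
R.~Quinn and Q.~Zhu, \emph{Structured quotients in Real homotopy theory},
arXiv:2606.25898.

\bibitem[SS21]{SS}
P.~Sechin and N.~Semenov, \emph{Applications of the Morava $K$-theory to algebraic
groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021).

\end{thebibliography}

\end{document}
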